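\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\re{{\Re e\,}}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coefficients of automorphic $L$-functions of a given sign]
{A short proof of the Liu--Wu bound for coefficients of automorphic $L$-functions of a given sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L$-function of a self-contragredient unitary cuspidal representation of
$GL_m(\A_\Q)$ has real Dirichlet coefficients. Liu and Wu bounded from below the
number of those of each sign, assuming Hypothesis H when $m\ge 5$. We give a short
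unconditional proof of their theorem, with a larger exponent for every $m\ge 2$.
For $m\ge 3$ it uses nothing about the $L$-function except that it is entire and
has an Euler product of degree $m$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\pi$ denotes an irreducible unitary cuspidal representation of
$GL_m(\A_\Q)$ with $m\ge 2$, and $q$ is its conductor. For $\re s>1$ its
$L$-function is
\begin{equation}\label{defL}
L(s,\pi)=\prod_p\prod_{1\le j\le m}\bigg(1-\frac{\alpha_\pi(p,j)}{p^s}\bigg)^{-1}
=\sum_{n\ge 1}\frac{\lambda_\pi(n)}{n^s},
\end{equation}
where none of the parameters $\alpha_\pi(p,j)$ vanishes if $p\nmid q$.
We suppose that $\pi$ is self-contragredient, so that the multiplicative function
$\lambda_\pi$ is real, and we put
$$
{\mathscr N}_\pi^\pm(x):=|\{n\le x : \pm\lambda_\pi(n)>0\}|.
$$

Qu \cite{Qu} showed that both of these counts tend to infinity.
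Liu \& Wu \cite[Theorem 1]{LiuWu} then obtained
\begin{equation}\label{LW}
{\mathscr N}_\pi^\pm(x)\gg_\pi x^{1-2\theta_m}(\log x)^{2/m-2}
\qquad (x\ge x_0(\pi)),
\end{equation}
assuming Hypothesis H of Rudnick \& Sarnak when $m\ge 5$. Here
\begin{equation}\label{theta}
\theta_2=\frac{7}{64},\qquad \theta_3=\frac{5}{14},\qquad \theta_4=\frac{9}{22},
\qquad \theta_m=\frac12-\frac{2}{m^2+1}\quad (m\ge 5).
\end{equation}
Their proof combines a mean value theorem for multiplicative functions, the prime
number theorem for $\pi\times\tilde\pi$, bounds towards the Ramanujan conjecture
and a contour integration. Jia \cite{Jia} gave a variant that dispenses with the
mean value theorem and loses a power of $\log x$.

Two later works are closest to this one. Lau, Liu \& Wu \cite{LLW} derived a
Voronoi-type expansion from the functional equation, and used it to find sign
changes in short intervals. They deduced that ${\mathscr N}_\pi^\pm(x)\gg_\pi x^{1/m}$,
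and observed that this supersedes \eqref{LW} for $m\ge 3$.
J\"a\"asaari \cite[Theorem 1.7]{Jaasaari} gave a brief proof of the lower bound
$x^{1-2\theta}/\log x$ for Maass forms of level one, where $\theta$ is any admissible
exponent towards the Ramanujan conjecture. It starts from the prime number theorem
for $\pi\times\tilde\pi$ with the prime powers removed, which in general rank rests
on Jiang's proof of Hypothesis H \cite{Jiang}. For $m=2$, and for $m=3$ in level one,
much sharper bounds than \eqref{LW} are available; see
\cite{LauWu, MR, Jaasaari}.

The purpose of this note is to give a simple proof of the following statement.

\begin{theorem}\label{thm1}
Suppose that the irreducible unitary cuspidal representation $\pi$ of $GL_m(\A_\Q)$
is self-contragredient. Then, for $x\ge x_0(\pi)$,
\begin{align}
{\mathscr N}_\pi^\pm(x)&\gg_\pi x^{1/m} &&\text{for every $m\ge 2$,}\label{main1}\\
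{\mathscr N}_\pi^\pm(x)&\gg_{\pi,\varepsilon} x^{1-\varepsilon}
&&\text{for $m=2$ and every $\varepsilon>0$.}\label{main2}
\end{align}
\end{theorem}

\begin{corollary}\label{cor1}
The bound \eqref{LW} holds for every $m\ge 2$, without Hypothesis H.
\end{corollary}

Indeed, the power of $\log x$ in \eqref{LW} is negative, and $1-2\theta_m$ takes the values
$$
\frac{25}{32}<1,\qquad \frac27<\frac13,\qquad \frac2{11}<\frac14,\qquad
\frac{4}{m^2+1}<\frac1m
$$
for $m=2$, $m=3$, $m=4$ and $m\ge 5$ respectively.

\begin{remark}
We have taken \eqref{theta} as it is printed in the arXiv version of \cite{LiuWu}.
The exponent of Luo, Rudnick \& Sarnak intended there for $m\ge 5$ is
$\frac12-\frac1{m^2+1}$, as in \cite{LLW}. That value makes \eqref{LW} weaker,
so Corollary \ref{cor1} covers both readings.
\end{remark}

The idea is to ignore the size of the coefficients. One negative coefficient reduces
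the problem to counting non-zero ones. Every unramified prime $p$ has a power $p^k$
with $1\le k\le m$ and $\lambda_\pi(p^k)\ne 0$, so every squarefree $d\le x^{1/m}$
prime to $q$ is the radical of some $n\le x$ with $\lambda_\pi(n)\ne 0$. This proves
\eqref{main1}, and hence \eqref{LW} for $m\ge 3$, with no use of the functional
equation or of Rankin--Selberg theory (see Theorem \ref{thm2} below). For $m=2$ we
compare the second and fourth moments, using only results that already underlie the
Kim--Sarnak exponent $7/64$. Neither case calls on a prime number theorem or on a
bound towards the Ramanujan conjecture.

We claim novelty only for the proof, and its ingredients have precedents. The use of
Landau's theorem to find a negative coefficient is that of Qu \cite{Qu}. Reversing
signs by a fixed multiplier is a device of Lau \& Wu \cite{LauWu}, used in the present
form in \cite{Jaasaari}. The existence of $k$ is a qualitative form of Qu's inequality
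$|\lambda_\pi(p)|+\dots+|\lambda_\pi(p^m)|\ge 1/m$. Fourth moments were treated through
the adjoint lift by Moreno \& Shahidi \cite{MS}, and their comparison with second
moments is a familiar route to non-vanishing (cf.\ \cite[Section 2]{Jaasaari}).
What we have not found in the literature is the count by radicals, which replaces all
the analysis when $m\ge 3$.

\section{Signs of multiplicative functions}

In this section $m$ and $q$ are any positive integers, and $f$ is a real multiplicative
function with the following two properties.
\begin{itemize}
\item[(a)] For each prime $p\nmid q$ there is a polynomial $P_p$, with
$1\le\deg P_p\le m$, such that $\sum_{\nu\ge 0}f(p^\nu)z^\nu=1/P_p(z)$ as formal power series.
\item[(b)] The series $\sum_{n\ge 1}f(n)n^{-s}$ converges in some half-plane, and its
sum continues to an entire function.
\end{itemize}
We write
\begin{align*}
{\mathscr N}_f^\pm(x)&:=|\{n\le x : \pm f(n)>0\}|,\\
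{\mathscr Z}_f(y,Q)&:=|\{n\le y : (n,Q)=1,\ f(n)\ne 0\}|.
\end{align*}

\begin{theorem}\label{thm2}
Under {\rm (a)} and {\rm (b)} we have ${\mathscr N}_f^\pm(x)\gg_f x^{1/m}$ for all large $x$.
\end{theorem}

We begin with the reduction to non-vanishing.

\begin{lemma}\label{flip}
There is an integer $b>1$ such that
${\mathscr N}_f^\pm(x)\ge{\mathscr Z}_f(x/b,\,bq)$ for all $x$.
\end{lemma}

\begin{proof}
Suppose that $f(n)\ge 0$ for all $n$. By Landau's theorem \cite[Theorem 1.7]{MV}, a
Dirichlet series with non-negative coefficients is singular at its abscissa of
convergence whenever that abscissa is finite. So by (b) our series converges for every
real $s$, and the same is true of its subseries over the powers of one prime $p\nmid q$.
Then $\sum_\nu f(p^\nu)z^\nu$ is an entire function whose product with $P_p(z)$ is $1$.
This is impossible, because $P_p$ has a root.

Hence $f(b)<0$ for some $b>1$. If $n$ is counted by ${\mathscr Z}_f(x/b,bq)$, then
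$n$ and $bn$ are at most $x$, and $f(n)$ and $f(bn)=f(b)f(n)$ have opposite signs.
The pairs $\{n,bn\}$ are disjoint, since $n$ is prime to $b$ and $bn$ is not.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Put $Q:=bq$. For $p\nmid Q$, write $P_p(z)=1+c_pz^{k_p}+\cdots$ in increasing powers,
with $c_p\ne 0$ and $1\le k_p\le m$. Then $1/P_p(z)=1-c_pz^{k_p}+\cdots$, and so
\begin{equation}\label{kp}
f(p^{k_p})=-c_p\ne 0.
\end{equation}
For squarefree $d$ prime to $Q$, let $n_d:=\prod_{p\mid d}p^{k_p}$. We have
$n_d\le d^m$, $(n_d,Q)=1$ and $f(n_d)\ne 0$. The $n_d$ are distinct, as $d$ is the
radical of $n_d$. Since the squarefree integers prime to $Q$ have positive density,
$$
{\mathscr Z}_f(y,Q)\ge\sum_{\substack{d\le y^{1/m}\\ (d,Q)=1}}\mu(d)^2\gg_Q y^{1/m}
\qquad (y\ge 1).
$$
Lemma \ref{flip} finishes the proof.
\hfill$\square$

\section{Classical facts on automorphic $L$-functions}

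We record three standard results, of which only the first is needed for $m\ge 3$.
It is due to Godement \& Jacquet \cite[Theorem 13.8]{GoJ}.

\begin{lemma}\label{entire}
For $m\ge 2$, the function $L(s,\pi)$ is entire.
\end{lemma}

A superscript $Q$ will mean that the Euler factors at the primes dividing $Q$ are
omitted. The next lemma is the basic result of Rankin--Selberg theory; see
Jacquet \& Shalika \cite[I, Theorem 5.3; II, Proposition 3.6]{JS}.

\begin{lemma}\label{RS}
Let $\Pi$ be a unitary cuspidal representation of $GL_r(\A_\Q)$, $r\ge 1$, unramified
at every $p\nmid Q$. The product
$$
L^Q(s,\Pi\times\tilde\Pi):=\prod_{p\nmid Q}\prod_{1\le i,j\le r}
\bigg(1-\frac{\alpha_\Pi(p,i)\,\alpha_\Pi(p,j)^{-1}}{p^s}\bigg)^{-1}
$$
converges absolutely for $\re s>1$, and is holomorphic on $\re s\ge 1$ except for a
simple pole at $s=1$. Moreover,
\begin{equation}\label{meansquare}
\sum_{(n,Q)=1}|\lambda_\Pi(n)|^2n^{-\sigma}\le L^Q(\sigma,\Pi\times\tilde\Pi)<\infty
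\qquad(\sigma>1).
\end{equation}
\end{lemma}

The inequality \eqref{meansquare} holds coefficientwise. By unitarity the inverses of
the $\alpha_\Pi(p,j)$ are their conjugates in some order. Cauchy's identity therefore
expresses the coefficient of $p^{-\nu s}$ in the product as a sum of squared moduli of
Schur polynomials, and one of these terms is $|\lambda_\Pi(p^\nu)|^2$.

The last lemma is the adjoint lift of Gelbart \& Jacquet \cite[Section 9]{GeJ}.

\begin{lemma}\label{adjoint}
Let $m=2$, let $Q$ be a multiple of $q$, and put
$\gamma_p:=\alpha_\pi(p,1)/\alpha_\pi(p,2)$ for $p\nmid Q$. There are unitary cuspidal
representations $\Pi_1,\dots,\Pi_\ell$ of general linear groups over $\Q$, with
$\ell\le 3$, unramified at every $p\nmid Q$, such that
$$
\prod_{p\nmid Q}\frac{1}{(1-p^{-s})(1-\gamma_pp^{-s})(1-\gamma_p^{-1}p^{-s})}
=\prod_{1\le i\le \ell}L^Q(s,\Pi_i).
$$
\end{lemma}

Here $\ell=1$ unless $\pi$ is dihedral. In the dihedral case the factors are a quadratic
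character and the cuspidal constituents of a representation induced from a unitary
character of a quadratic field.

\section{Proof of Theorem \ref{thm1}}

By \eqref{defL} and Lemma \ref{entire}, the function $f=\lambda_\pi$ has the properties
(a) and (b), with $P_p(z)=\prod_j(1-\alpha_\pi(p,j)z)$. Thus \eqref{main1} is a case of
Theorem \ref{thm2}. For \eqref{main2} we take $b$ from Lemma \ref{flip}, put $Q:=bq$,
and prove two moment estimates.

\begin{lemma}\label{moments}
Let $m=2$. For $y\ge 1$ and $\varepsilon>0$ we have
$$
\sum_{\substack{n\le y\\ (n,Q)=1}}\lambda_\pi(n)^2\gg_\pi y,
\qquad\qquad
\sum_{\substack{n\le y\\ (n,Q)=1}}\lambda_\pi(n)^4\ll_{\pi,\varepsilon}y^{1+\varepsilon}.
$$
\end{lemma}

\begin{proof}
Let $p\nmid Q$. As $\pi$ is self-contragredient, inversion permutes the two parameters
at $p$. Hence $\lambda_\pi(p^\nu)^2=\sum_{0\le i,j\le\nu}\gamma_p^{\,i-j}$, and summing
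geometric series gives Ramanujan's identity
$$
\sum_{\nu\ge 0}\lambda_\pi(p^\nu)^2z^\nu
=\frac{1-z^2}{(1-z)^2(1-\gamma_pz)(1-\gamma_p^{-1}z)}.
$$
By Lemmas \ref{RS} and \ref{adjoint} we therefore have, for $\re s>1$,
\begin{equation}\label{D}
\sum_{(n,Q)=1}\frac{\lambda_\pi(n)^2}{n^s}
=\frac{L^Q(s,\pi\times\tilde\pi)}{\zeta^Q(2s)}
=\frac{\zeta^Q(s)}{\zeta^Q(2s)}\prod_{1\le i\le\ell}L^Q(s,\Pi_i).
\end{equation}

The middle expression is holomorphic on $\re s\ge 1$ except for a simple pole at $s=1$,
whose residue $c$ is necessarily positive. The coefficients on the left are non-negative,
so by the Wiener--Ikehara theorem \cite[Corollary 8.8]{MV} their sum up to $y$ is
asymptotic to $cy$. This gives the first estimate.

Call $g$ \emph{moderate} if $\sum_{(n,Q)=1}|g(n)|^2n^{-\sigma}<\infty$ for all $\sigma>1$.
A Dirichlet convolution of moderate functions is moderate, because
$$
|(g*h)(n)|^2\le d(n)\,(|g|^2*|h|^2)(n)
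$$
and the divisor function satisfies $d(n)\ll_\varepsilon n^\varepsilon$. By the last
expression in \eqref{D}, we have
$\lambda_\pi^2=\mu^2*\lambda_{\Pi_1}*\dots*\lambda_{\Pi_\ell}$ on the integers prime to
$Q$. Each factor is moderate, the $\lambda_{\Pi_i}$ by \eqref{meansquare}. So
$\lambda_\pi^2$ is moderate, and the choice $\sigma=1+\varepsilon$ gives the second estimate.
\end{proof}

\noindent{\it Proof of \eqref{main2}.}
Lemma \ref{moments} and the Cauchy--Schwarz inequality yield
$$
y^2\ll_\pi\bigg(\sum_{\substack{n\le y\\ (n,Q)=1}}\lambda_\pi(n)^2\bigg)^2
\le{\mathscr Z}_{\lambda_\pi}(y,Q)\sum_{\substack{n\le y\\ (n,Q)=1}}\lambda_\pi(n)^4
\ll_{\pi,\varepsilon}{\mathscr Z}_{\lambda_\pi}(y,Q)\,y^{1+\varepsilon}.
$$
Taking $y=x/b$ and applying Lemma \ref{flip}, we obtain \eqref{main2}.
The proof of Theorem \ref{thm1} is complete.
\hfill$\square$

\begin{remark}
This remark is not needed above. It shows that \eqref{LW} would remain within reach of
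the same method, still without Hypothesis H, if the exponents \eqref{theta} were improved.
Let $m\ge 2$, suppose that $|\alpha_\pi(p,j)|\le p^\theta$ for all $p\nmid q$ and all $j$,
and put $a_\pi(p^\nu):=\sum_j\alpha_\pi(p,j)^\nu$. By Shahidi \cite[Section 5]{Shahidi},
$L^Q(s,\pi\times\tilde\pi)$ has no zero on $\re s=1$. The Wiener--Ikehara theorem, applied
to minus its logarithmic derivative, gives
$$
\sum_{p^\nu\le y,\ p\nmid Q}|a_\pi(p^\nu)|^2\log p\sim y.
$$
Since $\sum_{\nu\ge 1}a_\pi(p^\nu)z^\nu=-zP_p'(z)/P_p(z)$, we have $a_\pi(p^\nu)=0$ for
$1\le\nu<k_p$. So only primes with $p^{k_p}\le y$ contribute, and each contributes at most
$m^2y^{2\theta}\log y$. Now \eqref{kp} and Lemma \ref{flip} give
${\mathscr N}_\pi^\pm(x)\gg_\pi x^{1-2\theta}/\log x$ for large $x$. This is
J\"a\"asaari's bound, obtained by his argument except that the prime powers are counted
instead of being removed.
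\end{remark}

\end{document}
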